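\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\def\ML{\mathcal{ML}}
\def\PML{\mathbb P\mathcal{ML}}
\def\Mod{\mathrm{Mod}}
\def\ext{\mathrm{ext}}
\def\T{\mathcal T}
\def\Tbar{\overline{\mathcal T}}
\def\C{\mathcal C}
\def\Q{\mathcal Q^1}
\def\WH{\mathfrak H}
\def\A{\mathfrak A}
\def\d{\mathrm d}

\begin{document}

\title{\textbf{Shrinking laminations:\\ a short route to convex cocompactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

There are several ways to recognize a convex cocompact Kleinian group. Its orbits in $\mathbb H^3$ are quasi-convex, its convex core is compact, its limit points are all conical, and its quotient becomes compact once the conformal boundary is attached. A less familiar test asks that every limit point be \emph{horospherical}, meaning that each horoball centered there meets a given orbit. Such a point cannot lie in the closure of a Dirichlet polyhedron, so this test also produces a compact fundamental domain.

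Now let $S$ be an oriented hyperbolic surface of finite area, with mapping class group $\Mod(S)$ and Teichm\"uller space $\T(S)$. B.~Farb and L.~Mosher \cite{FM} call a finitely generated subgroup $G$ of $\Mod(S)$ \textbf{convex cocompact} if it has an orbit that is quasi-convex in the Teichm\"uller metric. Following J.~McCarthy and A.~Papadopoulos \cite{MP}, the group has a limit set $\Lambda_G$ in the sphere $\PML(S)$ of projective measured laminations. The laminations having intersection number zero with some limit point form a set $Z\Lambda_G$, whose complement is the domain of discontinuity $\Delta_G$. The geodesics with both directions in $\Lambda_G$ sweep out the weak hull $\WH_G$. R.~Kent and C.~Leininger showed that the Kleinian picture survives in this setting \cite[Theorem 1.2]{KL}.

\begin{theorem}[Kent--Leininger]\label{main}
For a finitely generated subgroup $G$ of $\Mod(S)$, the following are equivalent.
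\begin{enumerate}
\item[(1)] $G$ is convex cocompact.
\item[(2)] The weak hull $\WH_G$ is defined and $G$ acts cocompactly on it.
\item[(3)] Every limit point of $G$ is conical.
\item[(4)] $G$ acts cocompactly on $\T(S)\cup\Delta_G$.
\end{enumerate}
\end{theorem}

They also found a characterization in terms of the complex of curves $\C(S)$ \cite[Theorem 1.3]{KL}, as did U.~Hamenst\"adt \cite{Ham} independently.

\begin{theorem}[Kent--Leininger, Hamenst\"adt]\label{complex}
A finitely generated subgroup $G$ of $\Mod(S)$ is convex cocompact if and only if
\begin{enumerate}
\item[(5)] an orbit map $G\to\C(S)$ is a quasi-isometric embedding.
\end{enumerate}
\end{theorem}

The existing proofs rest on a substantial part of the geometry of Teichm\"uller geodesics. To pass from (4) to (2), Kent and Leininger show that limit points fill and bound their subsurface projections. They then apply K.~Rafi's description of short curves \cite{Rafi}, H.~Masur's theorems on unique ergodicity and on the convergence of rays, and a result of E.~Klarreich on limits of geodesics. To pass from (2) to (1), they prove that thick triangles are thin, using Y.~Minsky's contraction theorem \cite{Minsky} and Masur's theorem on asymptotic rays. Their proof of Theorem \ref{complex} adds the bounded geodesic image theorem and Klarreich's description of $\partial\C(S)$. Hamenst\"adt's proof combines that description with Masur's theorems, a compactness argument of Mosher \cite{Mosher}, and the theorem of Masur and Minsky \cite{MM} that Teichm\"uller geodesics project to unparameterized quasi-geodesics in $\C(S)$.

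We give a proof of Theorem \ref{main} that uses none of these results, nor the theorems of \cite{FM}. It needs the basic properties of extremal length, of Thurston's compactification and of pseudo-Anosov classes, together with the fact that an infinite irreducible group contains such a class. The same tools show that (1) implies (5), without even the hyperbolicity of $\C(S)$. Hyperbolicity and Klarreich's boundary theorem enter only in the converse of that implication.

The method is to compare everything with the horospherical test. Say that $[\nu]\in\PML(S)$ is \textbf{horospherical} for $G$ if $g_n\nu\to0$ in $\ML(S)$ for some sequence $g_n$ in $G$.

\begin{theorem}\label{horo}
A finitely generated subgroup $G$ of $\Mod(S)$ is convex cocompact if and only if
\begin{enumerate}
\item[(H)] every point of $Z\Lambda_G$ is horospherical.
\end{enumerate}
\end{theorem}

Condition (H) keeps a Dirichlet domain away from $Z\Lambda_G$, which gives (4). The two directions of a Teichm\"uller geodesic have extremal lengths whose product is the square of their intersection number. At a surface close to $\Delta_G$, on the other hand, every lamination close to the limit set is long. So geodesics joining limit points or orbit points cannot approach $\Delta_G$, and this observation takes the place of both Rafi's theorem and Minsky's. Finally, (H) places every simple closed curve in $\Delta_G$. Recording which translate of the Dirichlet domain contains a curve gives a coarsely Lipschitz map $\C(S)\to G$, and hence (5). The implications, labeled by the theorems that prove them, are
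\[
\mathrm{(H)}\overset{\ref{Hto4}}{\Longrightarrow}(4)\overset{\ref{4to2}}{\Longrightarrow}(2)\overset{\ref{23toH}}{\Longrightarrow}\mathrm{(H)},
\qquad
\mathrm{(H)}\overset{\ref{Hto13}}{\Longrightarrow}(3)\overset{\ref{23toH}}{\Longrightarrow}\mathrm{(H)},
\]
\[
\mathrm{(H)}\overset{\ref{Hto13}}{\Longrightarrow}(1)\overset{\ref{1toH}}{\Longrightarrow}\mathrm{(H)},
\qquad
\mathrm{(H)}\overset{\ref{Hto5}}{\Longrightarrow}(5)\overset{\ref{5toH}}{\Longrightarrow}\mathrm{(H)}.
\]

Several ingredients are borrowed. The Dirichlet domain is that of McCarthy and Papadopoulos, as extended over $\T(S)$ in \cite[\S\S3.2--3.3]{KL}, where it is also observed that conical points avoid it because they can be shrunk. Proposition \ref{dirichlet} condenses those arguments. Horospherical points go back to G.~Hedlund \cite{Hedlund}. Extremal length horoballs appear in \cite{FM}, and horospherical limit sets in $\PML(S)$ have been studied by H.~Miyachi, partly with K.~Ohshika; see \cite{Miyachi1,Miyachi2}. That $Z\Lambda_G$ is the right set on which to impose a dynamical condition is a lesson of \cite{KLuniform}. Lemma \ref{recurrence} is an elementary relative of Masur's criterion \cite{Masur}, and the use of extremal length to locate limits of geodesics is in the spirit of \cite[\S5]{Klarreich}. The map $\C(S)\to G$ resembles the balance time projection of \cite{MM}, and the compactness argument in Theorem \ref{5toH} has antecedents in \cite{Mosher,Ham}.

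\begin{remark}
The longer route of \cite{KL} has by-products that we do not recover, such as contraction for projections to hulls and the consequences of a cocompact action on $\Delta_G$ alone.
\end{remark}

\section{Background}

We exclude the thrice-punctured sphere, whose mapping class group is finite, and we write $\T$, $\ML$, $\PML$ and $\C$ without the $S$. A \textbf{curve} is an isotopy class of essential, nonperipheral simple closed curves.

\subsection{Laminations}

See \cite{FLP} for this material. The space $\ML$ of compactly supported measured laminations contains the curves, and its projectivization $\PML$ is compact and metrizable. The letters $\lambda,\mu,\nu,\eta$ denote nonzero laminations. The intersection number $i$ is continuous, symmetric, homogeneous and $\Mod(S)$--invariant, and $i(\lambda,\lambda)=0$. For $\A\subset\PML$, put
\[
Z\A=\{[\nu]\in\PML \mid i(\nu,\lambda)=0\text{ for some }[\lambda]\in\A\}.
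\]
This set contains $\A$, and it is closed if $\A$ is.

We say that $\lambda$ \textbf{fills} if $i(\lambda,\alpha)>0$ for every curve $\alpha$, and that $\lambda$ and $\mu$ \textbf{bind} if $i(\nu,\lambda)+i(\nu,\mu)>0$ for every $\nu$. When $\lambda$ fills, $i(\lambda,\nu)$ vanishes exactly when $\nu$ has the same support as $\lambda$. Hence:
\begin{itemize}
\item[(L1)] If every point of $\A$ fills, then so does every point of $Z\A$, and $ZZ\A=Z\A$.
\item[(L2)] If $\lambda$ fills and $i(\lambda,\mu)>0$, then $\lambda$ and $\mu$ bind.
\end{itemize}

A pseudo-Anosov class $g$ has two fixed points $[\eta_\pm]$ in $\PML$, and $g\eta_\pm=\theta^{\pm1}\eta_\pm$ with $\theta>1$. The laminations $\eta_\pm$ fill and they bind. For any curve $\alpha$ we have $[g^{\pm n}\alpha]\to[\eta_\pm]$.

\subsection{Teichm\"uller theory}

The Teichm\"uller metric $\d$ on $\T$ is proper, and $\Mod(S)$ acts properly discontinuously by isometries. Write
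\[
\|\lambda\|_X=\sqrt{\ext_X(\lambda)}
\]
for the square root of the extremal length of $\lambda$ at $X\in\T$. This is positive, continuous and homogeneous in $\lambda$ \cite{Kerckhoff}, and $\|g\lambda\|_{gX}=\|\lambda\|_X$. It satisfies Minsky's inequality (see \cite[\S3]{Minsky} or \cite{GM})
\begin{equation}\label{minsky}
i(\lambda,\mu)\le\|\lambda\|_X\,\|\mu\|_X .
\end{equation}
Fix an arbitrary basepoint $O\in\T$ and abbreviate $\|\lambda\|=\|\lambda\|_O$. The set $\{\|\lambda\|=1\}$ is compact. Only finitely many curves have norm below any given bound.

Let $\Q$ be the sphere bundle of unit area holomorphic quadratic differentials over $\T$. A differential $q$ based at $X_q$ has vertical and horizontal laminations $q^+$ and $q^-$. They depend continuously and equivariantly on $q$, they bind, and
\begin{equation}\label{unit}
\|q^+\|_{X_q}=\|q^-\|_{X_q}=i(q^+,q^-)=1 .
\end{equation}
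The Teichm\"uller flow $q\mapsto q_t$ is continuous, and $q_t^\pm=e^{\pm t}q^\pm$. The path $\tau_q(t)=X_{q_t}$ is a unit speed geodesic, and every geodesic arises in this way. By \eqref{unit},
\begin{equation}\label{decay}
\|q^\pm\|_{\tau_q(\pm t)}=e^{-t}.
\end{equation}
The classes $[q^\pm]$ are the \textbf{directions} of $\tau_q$, and $[q^+]$ is the direction of the ray $\tau_q[0,\infty)$. Every point of $\PML$ is the direction of some ray \cite{HM}, and any two laminations that bind are the directions of a geodesic \cite{GM}.

A subset of $\T$ is \textbf{quasi-convex} if some bounded neighborhood of it contains all geodesic segments between its points.

\subsection{Lengths and Thurston's compactification}

Let $\Tbar=\T\cup\PML$ be Thurston's compactification, and let $\ell_X$ denote hyperbolic length. Convergence in $\Tbar$ is locally uniform convergence on $\ML$ of normalized length functions; see \cite{Bonahon} and \cite[\S3]{Walsh}. Precisely, there is a continuous function
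\[
I\colon\Tbar\times\ML\to[0,\infty)
\]
such that $I([\nu],\cdot\,)$ is a positive multiple of $i(\nu,\cdot\,)$, and $I(X,\cdot\,)=\ell_X/s_0(X)$ for $X\in\T$, where $s_0(X)=\max_\lambda\ell_X(\lambda)/\ell_O(\lambda)$. In particular $I(gx,g\,\cdot\,)$ is a positive multiple of $I(x,\cdot\,)$ for each $g\in\Mod(S)$.

Using the hyperbolic metric in the definition of extremal length gives $\ell_X(\lambda)^2\le\mathrm{area}(S)\,\ext_X(\lambda)$. With $s=s_0/\sqrt{\mathrm{area}(S)}$, this reads
\begin{equation}\label{length}
s(X)\,I(X,\lambda)\le\|\lambda\|_X .
\end{equation}
The function $s$ is positive and continuous, and it tends to infinity as $X$ leaves the compact subsets of $\T$. So $\inf s>0$. Letting $X$ tend to the boundary in \eqref{length}, we obtain:
\begin{equation}\label{limit}
\text{if $X_n\to[\nu]$, $\lambda_n\to\lambda$, and $\|\lambda_n\|_{X_n}$ is bounded, then $i(\nu,\lambda)=0$.}
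\end{equation}

\subsection{The complex of curves}

This subsection is needed only for Section \ref{curvesect}. The complex $\C$ is quasi-isometric to its $1$--skeleton, and we measure distance $\d_\C$ there. This is a connected graph whose vertices are the curves. Edges join disjoint curves, except on the once-punctured torus and the four-punctured sphere, where they join curves meeting once and twice, respectively. In all cases, adjacent curves have intersection number at most $2$.

The graph is Gromov hyperbolic \cite{MM}, and its boundary is described in \cite[Theorems 1.2--1.4]{Klarreich}. For the two exceptional surfaces, this is the classical identification of the boundary of the Farey graph with the irrational numbers.

\begin{theorem}[Klarreich]\label{klarreich}
There is a continuous equivariant map $\kappa$ from the set of filling points of $\PML$ to $\partial\C$ such that $\kappa[\lambda]=\kappa[\mu]$ if and only if $i(\lambda,\mu)=0$. If a sequence of curves converges to $\xi\in\partial\C$, then each of its accumulation points in $\PML$ fills and is sent by $\kappa$ to $\xi$.
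\end{theorem}

\section{Dynamics on $\PML(S)$}

\subsection{Limit sets}

We use the definitions of \cite[\S3]{KL}. If $G$ is finite, then $\Lambda_G$ is empty, and conditions (1)--(5) and (H) hold trivially. \emph{From now on $G$ is infinite.} There are then two possibilities \cite{MP,Ivanov}.
\begin{itemize}
\item $G$ contains a pseudo-Anosov element. Then $\Lambda_G$ is the closure of the set of fixed points of such elements.
\item $G$ is \textbf{reducible}, and preserves a nonempty multicurve, its canonical reduction system. Then $\Lambda_G$ consists of the curves of this system, together with the limit sets coming from the pseudo-Anosov components of the complement. We only need to know that $\Lambda_G$ contains a curve.
\end{itemize}
In both cases $\Lambda=\Lambda_G$ is compact and $G$--invariant. Put
\[
\Delta=\PML-Z\Lambda,\qquad\Omega=\T\cup\Delta .
\]
The set $\Omega$ is open in $\Tbar$, hence locally compact. So $G$ acts cocompactly on $\Omega$ exactly when the translates of some compact subset cover $\Omega$.

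For a compact set $K\subset\Omega$, the function $I$ is positive on the compact set $K\times\{\lambda \mid [\lambda]\in\Lambda,\ \|\lambda\|=1\}$, by the definition of $\Delta$. So there is a $c=c(K)>0$ with
\begin{equation}\label{transverse}
I(x,\lambda)\ge c\,\|\lambda\|\qquad\text{for all }x\in K\text{ and }[\lambda]\in\Lambda .
\end{equation}

The \textbf{weak hull} $\WH_G$ is the union of the geodesics with both directions in $\Lambda$. It is said to be \textbf{defined} if every point of $\Lambda$ is a direction of one of them. A point of $\Lambda$ is \textbf{conical} if every ray with that direction has a bounded neighborhood containing infinitely many points of some $G$--orbit.

\subsection{Horospherical and conical points}

Define
\[
m(\nu)=\inf_{g\in G}\|g\nu\|=\inf_{g\in G}\|\nu\|_{gO}.
\]
This function is homogeneous and $G$--invariant. It vanishes exactly when $[\nu]$ is horospherical, a condition that does not depend on $O$.

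\begin{lemma}\label{fill}
No curve is horospherical. If every point of $Z\A$ is horospherical, then every point of $\A$ fills and $ZZ\A=Z\A$. In particular, if (H) holds, then $ZZ\Lambda=Z\Lambda$ and $G$ contains a pseudo-Anosov element.
\end{lemma}
\begin{proof}
The norms of curves are bounded below, so $m$ is positive on curves. Thus $Z\A$ contains no curve, which says that every point of $\A$ fills. Now apply (L1). The limit set of a reducible group contains a curve, so such a group fails (H).
\end{proof}

\begin{lemma}\label{recurrence}
Suppose that $\liminf_{t\to\infty}\d(\tau_q(t),GO)<\infty$. Then every $[\nu]$ with $i(\nu,q^+)=0$ is horospherical.
\end{lemma}
\begin{proof}
Choose $R$ larger than the lower limit. The differentials $p\in\Q$ with $\d(X_p,O)\le R$ form a compact set, and $p^+$ and $p^-$ bind. So there is a constant $C$ with
\[
\|\mu\|\le C\big(i(\mu,p^+)+i(\mu,p^-)\big)
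\]
for all such $p$ and all $\mu$. There are arbitrarily large $t$ for which some translate $gq_t$, with $g\in G$, is such a differential. Taking $\mu=g\nu$ gives
\[
m(\nu)\le C\big(i(\nu,q_t^+)+i(\nu,q_t^-)\big)=Ce^{-t}\,i(\nu,q^-).
\]
Hence $m(\nu)=0$.
\end{proof}

\begin{theorem}\label{23toH}
Each of (2) and (3) implies (H).
\end{theorem}
\begin{proof}
It suffices to find, for each point of $\Lambda$, a ray with that direction satisfying the hypothesis of Lemma \ref{recurrence}. Under (2), take a ray in $\WH_G$. The continuous invariant function $\d(\,\cdot\,,GO)$ is bounded on $\WH_G$ by cocompactness. Under (3), take any ray with that direction. The infinitely many orbit points near it form an unbounded set, since orbits are discrete.
\end{proof}

\subsection{A compact fundamental domain}

\begin{proposition}\label{dirichlet}
If $G$ contains a pseudo-Anosov element, then there is a compact set $D\subset\Tbar$ with the following properties.
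\begin{itemize}
\item[(a)] The translates of $D$ cover $\Omega$, and each compact subset of $\Omega$ meets $gD$ for only finitely many $g\in G$.
\item[(b)] $D$ contains no horospherical point.
\end{itemize}
\end{proposition}
\begin{proof}
Let $[\eta_\pm]\in\Lambda$ be the fixed points of a pseudo-Anosov element. Put
\[
f(x,g)=I(x,g\eta_+)+I(x,g\eta_-),
\]
and let $D$ be the set of $x\in\Tbar$ with $f(x,1)\le f(x,g)$ for all $g\in G$. Then $D$ is closed, and $x\in gD$ exactly when $f(x,\cdot\,)$ attains its minimum at $g$.

(a) We claim that $\|g\eta_+\|+\|g\eta_-\|\to\infty$ as $g$ leaves the finite subsets of $G$. Otherwise $\|\eta_+\|_{X_n}$ and $\|\eta_-\|_{X_n}$ are both bounded along a sequence $X_n=g_n^{-1}O$ converging to some $[\nu]\in\PML$. Then $i(\nu,\eta_\pm)=0$ by \eqref{limit}, although $\eta_+$ and $\eta_-$ bind. This proves the claim.

Let $K\subset\Omega$ be compact. By the claim and \eqref{transverse}, $f(x,g)\to\infty$ uniformly for $x\in K$, while $f(x,1)$ is bounded on $K$. So for $x\in K$ the function $f(x,\cdot\,)$ attains its minimum, and only within a finite set that depends on $K$ alone.

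(b) Let $x=[\nu]$ be horospherical. We have $f(x,1)>0$ because $\eta_+$ and $\eta_-$ bind. By \eqref{minsky}, $i(\nu,g\eta_\pm)\le\|g^{-1}\nu\|\,\|\eta_\pm\|$, so $\inf_g f(x,g)=0$. Hence $x\notin D$.
\end{proof}

\begin{theorem}\label{Hto4}
If (H) holds, then $D\subset\Omega$, and so (4) holds.
\end{theorem}
\begin{proof}
Proposition \ref{dirichlet} applies, by Lemma \ref{fill}. Part (b) shows that the compact set $D$ misses $Z\Lambda$, and part (a) that its translates cover $\Omega$.
\end{proof}

\section{Quasi-convexity}

\subsection{Geodesics that stay near the orbit}

The next proposition does the work of the thin triangle and contraction theorems in \cite{KL}.

\begin{proposition}\label{key}
If (H) holds, there is an $A>0$ such that every $q\in\Q$ with $m(q^+)\le e^{-A}$ and $m(q^-)\le e^{-A}$ satisfies $\d(X_q,GO)\le A$.
\end{proposition}
\begin{proof}
Suppose not. Then there are differentials $q_n$, based at points $X_n$, with $m(q_n^\pm)\to0$ and $\d(X_n,GO)\to\infty$. Translating by $G$, we may assume that $X_n\in D$. We pass to subsequences freely. The $X_n$ converge to some $[\nu]\in D\cap\PML$, and $[\nu]\notin Z\Lambda$ by Theorem \ref{Hto4}.

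By \eqref{minsky} and \eqref{unit}, $\|q_n^+\|\,\|q_n^-\|\ge1$. Choose one of $q_n^\pm$ with norm at least $1$ and divide it by its norm. We obtain laminations $\lambda_n$ with
\[
\|\lambda_n\|=1,\qquad\|\lambda_n\|_{X_n}\le1,\qquad m(\lambda_n)\to0 .
\]
Let $\lambda_n\to\lambda$. Then $i(\nu,\lambda)=0$ by \eqref{limit}.

Now choose $g_n\in G$ with $\|g_n^{-1}\lambda_n\|\to0$, and let $[\eta_\pm]\in\Lambda$ be the fixed points of a pseudo-Anosov element. By \eqref{minsky}, $\|g_n\eta_+\|\,\|g_n\eta_-\|\ge i(\eta_+,\eta_-)>0$. So we may assume that $\|g_n\eta\|$ is bounded away from zero for some $\eta\in\{\eta_+,\eta_-\}$. Let $g_n\eta/\|g_n\eta\|\to\mu$. Then $[\mu]\in\Lambda$, and \eqref{minsky} gives
\[
i(\lambda,\mu)=\lim\frac{i(g_n^{-1}\lambda_n,\eta)}{\|g_n\eta\|}\le\lim\frac{\|g_n^{-1}\lambda_n\|\,\|\eta\|}{\|g_n\eta\|}=0 .
\]
Thus $[\lambda]\in Z\Lambda$, and so $[\nu]\in ZZ\Lambda$. But $ZZ\Lambda=Z\Lambda$ by Lemma \ref{fill}, a contradiction.
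\end{proof}

\begin{theorem}\label{Hto13}
If (H) holds, then every orbit of $G$ is quasi-convex and every limit point is conical.
\end{theorem}
\begin{proof}
Let $A$ be as in Proposition \ref{key}. Consider a point $X_q$ on a geodesic segment from $gO=\tau_q(-a)$ to $hO=\tau_q(b)$, where $a,b\ge0$ and $g,h\in G$. If $a\le A$ or $b\le A$, then $X_q$ is within $A$ of $GO$. Otherwise \eqref{decay} gives
\[
m(q^-)\le\|q^-\|_{gO}=e^{-a}\le e^{-A},\qquad m(q^+)\le\|q^+\|_{hO}=e^{-b}\le e^{-A},
\]
and the proposition gives the same conclusion. So $GO$ is quasi-convex, and $O$ was arbitrary.

Next consider any ray $\tau_q[0,\infty)$ with $[q^+]\in\Lambda$. Then $m(q_t^+)=0$ and $m(q_t^-)=e^{-t}m(q^-)\to0$. So $\tau_q(t)$ is within $A$ of $GO$ for all large $t$, and $[q^+]$ is conical.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{1toH}
If some orbit of $G$ is quasi-convex, then (H) holds.
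\end{theorem}
\begin{proof}
Choose the basepoint $O$ in this orbit, and let $N$ be a closed bounded neighborhood of $GO$ containing all segments between its points. Let $E\subset\PML$ be the set of directions of rays from $O$ that stay in $N$. It is compact, because the flow is continuous. Every point of $ZE$ is horospherical by Lemma \ref{recurrence}, and so $ZZE=ZE$ by Lemma \ref{fill}. It is therefore enough to show that $\Lambda\subset ZE$.

Suppose that $\|g_n^{-1}\lambda\|$ is bounded for some sequence of distinct $g_n\in G$. We claim that $[\lambda]\in ZE$. Write $g_nO=\tau_{q_n}(t_n)$ with $q_n$ based at $O$ and $t_n\to\infty$, and pass to a subsequence with $q_n\to q$. The segments $\tau_{q_n}[0,t_n]$ lie in $N$, so $[q^+]\in E$. By \eqref{minsky} and \eqref{decay},
\[
i(\lambda,q_n^+)\le\|\lambda\|_{g_nO}\,\|q_n^+\|_{g_nO}=e^{-t_n}\|g_n^{-1}\lambda\|\to0 .
\]
So $i(\lambda,q^+)=0$, as claimed.

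A $G$--invariant multicurve would satisfy the hypothesis of the claim without being horospherical. Hence $G$ is not reducible. A fixed point of a pseudo-Anosov element satisfies the hypothesis, with the $g_n$ taken to be its positive or its negative powers. These fixed points are dense in $\Lambda$ and $ZE$ is closed, so $\Lambda\subset ZE$.
\end{proof}

\section{Kleinian manifolds and hulls}\label{kleinsect}

\begin{theorem}\label{4to2}
Condition (4) implies (2).
\end{theorem}
\begin{proof}
Let $K\subset\Omega$ be a compact set whose translates cover $\Omega$. By \eqref{length} and \eqref{transverse},
\begin{equation}\label{long}
\|\lambda\|_X\ge c\,s(X)\,\|\lambda\|\qquad\text{for all }X\in K\cap\T\text{ and }[\lambda]\in\Lambda .
\end{equation}

\emph{The hull is defined.} Let $[\lambda]\in\Lambda$. Translating any $X\in\T$ into $K$, we see from \eqref{long} that $\|\lambda\|_X\ge c\,(\inf s)\,m(\lambda)$. The left side tends to zero along a ray with direction $[\lambda]$, so $m(\lambda)=0$. Thus $\Lambda$ contains no curve, and $G$ has a pseudo-Anosov element, with fixed points $[\eta_\pm]\in\Lambda$. Every $[\lambda]\in\Lambda$ has positive intersection number with one of $\eta_\pm$, and binds with it by (L2).

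\emph{The action is cocompact.} Let $X\in K\cap\WH_G$, say $X=X_q$ with $[q^\pm]\in\Lambda$. By \eqref{unit}, \eqref{long} and \eqref{minsky},
\[
1=\|q^+\|_X\,\|q^-\|_X\ge c^2s(X)^2\,\|q^+\|\,\|q^-\|\ge c^2s(X)^2\,i(q^+,q^-)=c^2s(X)^2 .
\]
So $K\cap\WH_G$ lies in the compact set $B=\{X\in\T\mid s(X)\le1/c\}$. The hull is closed in $\T$, being the image of the closed set $\{q\mid[q^\pm]\in\Lambda\}$ under the proper map $\Q\to\T$. Hence $B\cap\WH_G$ is compact, and its translates cover $\WH_G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{horo}]
Theorems \ref{Hto4}, \ref{4to2} and \ref{23toH} show that (H), (4) and (2) are equivalent. Theorem \ref{Hto13} shows that (H) implies (1) and (3). The converses are Theorems \ref{1toH} and \ref{23toH}.
\end{proof}

\section{Quasi-isometric embedding in $\C(S)$}\label{curvesect}

Theorem \ref{complex} follows from Theorem \ref{horo} and the two theorems below. Condition (5) does not depend on the curve whose orbit is used.

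\subsection{Tiling the complex of curves}

\begin{theorem}\label{Hto5}
If (H) holds, then $G$ is finitely generated and (5) holds.
\end{theorem}
\begin{proof}
No curve lies in $Z\Lambda$, by Lemma \ref{fill}. So every curve lies in a translate of the compact set $D\subset\Omega$. Fix a curve $v$ with $[v]\in D$. Let $V\subset\PML$ be the set of curves equal or adjacent to a curve in $D$.

We claim that the closure $\overline V$ lies in $\Delta$. A point $[\mu]\in\overline V$ that is not a curve is a limit of distinct curves $\beta_n$, where $i(\alpha_n,\beta_n)\le2$ for some curves $\alpha_n$ in $D$. The norms $\|\beta_n\|$ tend to infinity and the norms $\|\alpha_n\|$ are bounded below. So any accumulation point $[\nu]\in D$ of the $[\alpha_n]$ satisfies $i(\nu,\mu)=0$. If $[\mu]$ were in $Z\Lambda$, then $[\nu]$ would be in $ZZ\Lambda=Z\Lambda$, which misses $D$. This proves the claim.

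By Proposition \ref{dirichlet}(a), the set $F=\{g\in G\mid gD\cap\overline V\ne\emptyset\}$ is finite. Given $g\in G$, put $n=\d_\C(v,gv)+1$. Choose curves $v=\alpha_0,\dots,\alpha_n=gv$ with consecutive terms equal or adjacent, and choose $g_j\in G$ with $[\alpha_j]\in g_jD$, taking $g_0=1$ and $g_n=g$. Then
\[
[g_j^{-1}\alpha_{j+1}]\in V\cap g_j^{-1}g_{j+1}D,
\]
so $g_j^{-1}g_{j+1}\in F$. Therefore $g$ is a product of $\d_\C(v,gv)+1$ elements of $F$. This shows that $F$ generates $G$ and gives the lower bound on distances in the orbit. The upper bound holds for any isometric action of a finitely generated group.
\end{proof}

\subsection{The boundary and the converse}

\begin{theorem}\label{5toH}
Condition (5) implies (H).
\end{theorem}
\begin{proof}
Fix a curve $v$. Its orbit is unbounded, so $G$ is not reducible. Since $\C$ is hyperbolic, so is $G$, and $g\mapsto gv$ extends continuously to an equivariant embedding $\partial G\to\partial\C$; see \cite{CDP}. We regard $\partial G$ as a subset of $\partial\C$.

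Each fixed point of a pseudo-Anosov element, and hence each point of $\Lambda$, is a limit in $\PML$ of distinct curves in $Gv$. A subsequence of these curves converges to a point of $\partial G$. By Theorem \ref{klarreich}, the points of $\Lambda$ fill and are sent by $\kappa$ into $\partial G$. By (L1) and the same theorem, this is true of all points of $Z\Lambda$.

Let $[\nu]\in Z\Lambda$ and $\xi=\kappa[\nu]$. Take a geodesic ray $1=h_0,h_1,\dots$ in $G$ tending to $\xi$, and put $g_n=h_n^{-1}$. The translate of this ray by $g_n$ runs from $g_n$ through $1$ to $g_n\xi$. Along a subsequence these translates converge to a bi-infinite geodesic, so $g_n\to\zeta_-$ and $g_n\xi\to\zeta_+$ for distinct points $\zeta_\pm\in\partial G$. We may also assume that
\[
g_nv/\|g_nv\|\to\mu_-\qquad\text{and}\qquad g_n\nu/\|g_n\nu\|\to\mu_+ .
\]
By Theorem \ref{klarreich}, $\mu_-$ fills and $\kappa[\mu_-]=\zeta_-$. The point $[\mu_+]$ lies in the compact invariant set $Z\Lambda$, so it fills, and $\kappa[\mu_+]=\zeta_+$ by continuity and equivariance. Since $\zeta_-\ne\zeta_+$,
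\[
0<i(\mu_-,\mu_+)=\lim\frac{i(v,\nu)}{\|g_nv\|\,\|g_n\nu\|}.
\]
The curves $g_nv$ leave every finite set, so $\|g_nv\|\to\infty$. Hence $\|g_n\nu\|\to0$, and $[\nu]$ is horospherical.
\end{proof}

\section{Questions}

Kent and Leininger ask whether, for finitely generated $G$, a cocompact action on a nonempty $\Delta_G$ is enough for convex cocompactness \cite[Question 1]{KL}. The argument of Section \ref{kleinsect} does not decide this, as it needs the translates of $K$ to cover $\T$ as well.

Theorem \ref{5toH} is the only place where we have used negative curvature, although neither its hypothesis nor its conclusion mentions it.

\begin{question}
Is there a comparably short proof that (5) implies (H) which avoids the hyperbolicity of $\C(S)$?
\end{question}

\end{document}
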